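\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ket}[1]{|#1\rangle}
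\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}

\title{Sharp stability of separability rigidity for Gaussian states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal stability exponent in the separability rigidity theorem
for finite-mode Gaussian states. Let $\rho_G$ be Gaussian and entangled across a
partition of the modes, and let $s_*<1$ be the threshold up to which the
normalized powers $\rho_G^s$ are separable. Among all states within trace-norm
distance $\eps$ of $\rho_G$, the largest weight of a separable component is
$\eps^{1-s_*+o(1)}$. No Gaussianity or energy bound is imposed on the
perturbation. The result follows from a large-deviation theorem: for a positive
definite quadratic Hamiltonian, the least probability with which a separable
state has energy above $E$ is $e^{-\beta_cE+o(E)}$, where $\beta_c$ is the
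inverse temperature at which the Gibbs state becomes entangled. We give three
applications. First, we bound the entanglement-breaking weight of channels near
a Gaussian channel, with the exact exponent for thermal attenuators. Second, we
bound the error of preparing an entangled Gaussian state from $N$ noisy
resources, with the exact error exponent for erased Bell pairs. Third, we bound
the biseparable weight of a state whose two-mode marginals are approximately
Gaussian.
\end{abstract}

\section{Introduction}

The \emph{separable weight} of a state is the largest probability that a
separable state can carry in a convex decomposition of it \cite{LS}. In finite
dimensions, every state of full rank has positive separable weight. Shchukin and
van Loock proved that the separable weight of an entangled finite-mode Gaussian
state is always zero \cite{SvL}. Yang et al.\ independently obtained the
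corresponding statement for pure product components \cite{Yang}. Both works
deduce the conjecture of Ref.~\cite{Lesk} that fully inseparable Gaussian states
are genuinely multipartite entangled.

This rigidity is a property of exactly Gaussian states. Ref.~\cite{SvL} shows
that one of its consequences survives small errors, but obtains no rate, and its
no-go theorem for state preparation comes with no error bound. Gao and Adesso
have since computed the largest fidelity between a bipartite Gaussian state and
a separable state \cite{GA}. That fidelity bounds the separable weight of nearby
states, but the bound does not tend to zero with the perturbation.

We show that the separable weight vanishes as a power of the perturbation, and
we find the optimal power for every Gaussian state and every partition. For a
Gibbs state at a temperature $\Theta$ below its separability temperature
$\Theta_c$, the exponent is $1-\Theta/\Theta_c$. The exact theorem of
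Ref.~\cite{SvL} is the case of zero perturbation, and it enters our proof at the
last step.

The proof has to overcome two difficulties. First, the exact theorem constrains
the asymptotic energy tail of each fixed separable state, whereas we need a
bound at one prescribed energy that is uniform over all separable states. Such a
passage can change the exponent. By Hardy's uncertainty principle \cite{Hardy},
no fixed state improves on the vacuum's rate $e^{-\ell^2}$ for both the position
and the momentum probability outside $[-\ell,\ell]$. Yet prolate spheroidal
states adapted to $\ell$ reach $e^{-2\ell^2(1+o(1))}$ \cite{Fuchs}. We prove
that separable states gain nothing of this kind. Second, a trace-norm
perturbation destroys the Gaussian bound on the Husimi function used in
Refs.~\cite{SvL,Yang}. An energy cutoff restores decay, but it does not preserve
product vectors. We therefore work with a dimension count that survives the
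cutoff.

\section{Setting and main results}\label{sec:setting}

Fix a partition $\cI=\{I_1,\ldots,I_k\}$ of $n$ modes. The block $I_j$ has $n_j$
modes and Hilbert space $\cH_j$. The \emph{local ranks} of a vector in
$\cH_1\otimes\cdots\otimes\cH_k$ are the ranks of its $k$ reduced operators. A
nonzero vector is a product exactly when all its local ranks equal one.

\begin{definition}
For an integer $R\geqslant1$, let $\Sep_R(\cI)$ be the trace-norm closed convex
hull of the pure states whose local ranks are at most $R$. The separable states
are $\Sep(\cI)=\Sep_1(\cI)$, and $\Sep_+(\cI)$ is the cone of their nonnegative
multiples. The separable weight of a state $\rho$ is
\begin{equation}
 \lambda(\rho)=\sup\{\Tr T:\ T\in\Sep_+(\cI),\ T\preccurlyeq\rho\}.
\end{equation}
\end{definition}

We use the following result \cite[Theorem~1]{SvL}. Only operators $T$ of rank
one will be needed, and that case is also Theorem~2 of Ref.~\cite{Yang}.

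\begin{theoremA}
If $\rho_G$ is a finite-mode Gaussian state and $0\ne T\preccurlyeq\rho_G$ with
$T\in\Sep_+(\cI)$, then $\rho_G\in\Sep(\cI)$.
\end{theoremA}

The quadratures $r=(x_1,\ldots,x_n,p_1,\ldots,p_n)^T$ obey
$[r_l,r_m]=i\Omega_{lm}$, and the vacuum has covariance $\id/2$. Every Gaussian
state has a normal form
\begin{equation}\label{eq:normal}
 \rho_G=U\Bigl(\bigotimes_{l=1}^n\tau(q_l)\Bigr)U^\dagger,\qquad
 \tau(q)=(1-q)\sum_{m\geqslant0}q^m\proj m,\qquad 0\leqslant q_l<1,
\end{equation}
with a Gaussian unitary $U$. For $s>0$ the operator $\rho_G^s$ is trace class,
and normalizing it gives the Gaussian state with parameters $q_l^s$. Put
\begin{equation}
 s_*=s_*(\rho_G,\cI)=\sup\{s\in(0,1]:\ \rho_G^s\in\Sep_+(\cI)\},
 \qquad\sup\emptyset=0.
\end{equation}
Lowering $s$ increases the covariance. This amounts to adding random
displacements, which preserves separability. Since $\Sep(\cI)$ is closed, a
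power $\rho_G^s$ with $0<s\leqslant1$ is separable exactly when
$s\leqslant s_*$. In particular, $\rho_G$ is entangled exactly when $s_*<1$. The
number $s_*$ can be found by bisection from the covariance criterion for
separability \cite{WW,Yang}.

Our main result concerns the function
\begin{equation}
 w(\eps)=\sup\{\lambda(\rho):\ \rho\text{ a state},\
 \|\rho-\rho_G\|_1\leqslant\eps\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\rho_G$ be a finite-mode Gaussian state that is not separable across $\cI$.
Then $w(\eps)=\eps^{1-s_*+o(1)}$ as $\eps\to0$. More precisely:
\begin{enumerate}
\item[(i)] For every $0<\theta<1-s_*$ there is a constant $C$ such that all
states $\rho$ satisfy
\begin{equation}
 \lambda(\rho)\leqslant C\,\|\rho-\rho_G\|_1^{\theta}.
\end{equation}
\item[(ii)] For every $\theta>1-s_*$ one has $w(\eps)\geqslant\eps^\theta$ for
all sufficiently small $\eps$.
\end{enumerate}
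\end{theorem}

Part (i) comes from measuring an energy. We call $H$ an \emph{oscillator
Hamiltonian} if
\begin{equation}\label{eq:H}
 H=\sum_{l=1}^n\omega_l\,b_l^\dagger b_l,\qquad\omega_l>0,\qquad
 b_l=Ua_lU^\dagger,
\end{equation}
where $a_l$ are the annihilation operators and $U$ is a Gaussian unitary. Up to
an additive constant, these are all Hamiltonians of degree two in $r$ with
positive definite quadratic part. Write $Z(\beta)=\Tr e^{-\beta H}$ and
$\rho_\beta=e^{-\beta H}/Z(\beta)$, and let
\begin{equation}
 \beta_c=\sup\{\beta>0:\ \rho_\beta\in\Sep(\cI)\}\in(0,\infty].
\end{equation}
As above, $\rho_\beta$ is separable for all $\beta<\beta_c$. Let $P_E$ be the
spectral projection of $H$ onto $[0,E]$, and put $Q_E=\id-P_E$.

\begin{theorem}\label{thm:tail}
For every oscillator Hamiltonian, every partition $\cI$ and every $R\geqslant1$,
\begin{equation}
 \lim_{E\to\infty}-\frac1E\log\inf_{\sigma\in\Sep_R(\cI)}\Tr(\sigma Q_E)
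 =\beta_c,
\end{equation}
with the convention $\log0=-\infty$.
\end{theorem}

\noindent Part (ii) comes from raising the smallest eigenvalues of $\rho_G$.

\begin{lemma}\label{lem:raise}
Let $\rho_G$ be Gaussian, $0<s<1$ and $\sigma=\rho_G^s/\Tr\rho_G^s$. If
$\alpha<1/(1-s)$, then for all sufficiently small $v>0$ there is a state
$\tilde\rho_v$ with
\begin{equation}
 v\sigma\preccurlyeq\tilde\rho_v\preccurlyeq(1+\Tr\rho_G^s)\,\sigma,\qquad
 \|\tilde\rho_v-\rho_G\|_1\leqslant v^\alpha.
\end{equation}
\end{lemma}

\begin{proof}
Let $v\leqslant1/2$, let $\Delta$ be the positive part of $2v\sigma-\rho_G$, and
set $\tilde\rho_v=(\rho_G+\Delta)/(1+\Tr\Delta)$. All these operators commute,
and $\Delta\preccurlyeq2v\sigma$. The order relations follow from
$\Tr\Delta\leqslant1$ and $\rho_G\preccurlyeq\rho_G^s$. Since
$\Tr\rho_G^s\geqslant1$, an eigenvalue $\mu$ of $\rho_G$ contributes to $\Delta$
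only if $\mu^{1-s}<2v$, and then it contributes at most $2v\mu^s$. Hence, for
$0<\kappa<s$,
\begin{equation}
 \|\tilde\rho_v-\rho_G\|_1\leqslant2\Tr\Delta
 \leqslant2(2v)^{(1-\kappa)/(1-s)}\Tr\rho_G^\kappa.
\end{equation}
Choose $\kappa$ so small that $(1-\kappa)/(1-s)>\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take Theorem~\ref{thm:tail} as given; its proof is in Section~\ref{sec:tails}.

(i) Choose $t$ with $s_*<t<1-\theta$, so that $\rho_G^t$ is entangled. Define
$H$ by Eq.~\eqref{eq:H}, using the unitary from Eq.~\eqref{eq:normal} and
$\omega_l=-\log q_l$ when $q_l>0$. Give the modes with $q_l=0$ a common
frequency $\omega$. As $\omega\to\infty$, the Gibbs state $\rho_t$ converges in
trace norm to $\rho_G^t/\Tr\rho_G^t$. We may therefore fix $\omega$ so that
$\rho_t$ is entangled, and then $\beta_c\leqslant t$.

Choose $\beta$ with $t<\beta<1-\theta$ and put $a=\beta/(1-\theta)<1$. Then
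\begin{equation}
 M=\Tr(\rho_Ge^{aH})=\prod_{l:\,q_l>0}\frac{1-q_l}{1-q_l^{1-a}}<\infty.
\end{equation}
By Theorem~\ref{thm:tail} and the monotonicity of $Q_E$, there is $c>0$ such
that $\Tr(\sigma Q_E)\geqslant ce^{-\beta E}$ for all separable $\sigma$ and all
$E\geqslant0$. If $T\in\Sep_+(\cI)$, $T\preccurlyeq\rho$ and
$\|\rho-\rho_G\|_1\leqslant\eps\leqslant1$ with $\eps>0$, then
\begin{equation}\label{eq:chain}
 ce^{-\beta E}\Tr T\leqslant\Tr(TQ_E)\leqslant\Tr(\rho Q_E)
 \leqslant Me^{-aE}+\eps.
\end{equation}
The choice $E=a^{-1}\log(1/\eps)$ gives
$\Tr T\leqslant c^{-1}(M+1)\eps^\theta$. Distances larger than one are covered
by taking $C\geqslant1$.

(ii) If $s_*>0$, apply Lemma~\ref{lem:raise} with $s=s_*$, $\alpha=1/\theta$ and
$v=\eps^\theta$. The state $\sigma$ is separable, so
$\lambda(\tilde\rho_v)\geqslant\eps^\theta$. If $s_*=0$, then $\theta>1$, and it
suffices to mix $\rho_G$ with any separable state of weight $\eps/2$.
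\end{proof}

The exponent is not changed by mixing partitions or by allowing a bounded
Schmidt rank.

\begin{corollary}\label{cor:family}
Let $\mathfrak I$ be a nonempty collection of partitions, none of which
separates $\rho_G$, and let $R\geqslant1$. Theorem~\ref{thm:main} remains valid
if $\Sep(\cI)$ is replaced by the closed convex hull of
$\bigcup_{\cI\in\mathfrak I}\Sep_R(\cI)$ and $s_*$ by
$\max_{\cI\in\mathfrak I}s_*(\rho_G,\cI)$.
\end{corollary}

\begin{proof}
There are finitely many partitions, so in the proof of (i) we can choose
$\omega$ and $c$ for all of them at once. The inequality
$\Tr(\sigma Q_E)\geqslant ce^{-\beta E}$ passes to the closed convex hull
because $Q_E$ is bounded. For (ii), use a partition that attains the maximum.
\end{proof}

\noindent Taking all bipartitions and $R=1$ gives the optimal exponent for the
biseparable weight near a fully inseparable Gaussian state.

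As an example, apply two-mode squeezing of strength $z>0$ to
$\tau(q_1)\otimes\tau(q_2)$. Put $\bar n_l=q_l/(1-q_l)$. The partial-transpose
criterion \cite{Simon} says that the result is separable exactly when
$\bar n_1\bar n_2\geqslant(\bar n_1+\bar n_2+1)\sinh^2z$, that is, when
$q_1q_2\geqslant\tanh^2z$. An entangled state of this family with $q_1q_2>0$
therefore has
\begin{equation}\label{eq:tms}
 s_*=\frac{\log\tanh^2z}{\log(q_1q_2)}.
\end{equation}
For $q_1=q_2=1/4$ and $\tanh z=1/2$ we get $w(\eps)=\eps^{1/2+o(1)}$. A
perturbation of size $\eps$ can thus create a separable component of weight far
larger than $\eps$.

Two limitations should be noted. The constant $C$ comes from a compactness
argument and is not explicit. Also, Theorem~\ref{thm:main} does not decide
whether (i) holds at the endpoint $\theta=1-s_*$.

\section{Applications}

The mean energy is a standard entanglement witness, and it gives lower bounds on
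the separability temperature \cite{DDB}. For harmonic systems this temperature
was studied by Anders and Winter \cite{AW}. Theorem~\ref{thm:tail} shows that
the tail of the energy distribution determines it exactly, for every quadratic
Hamiltonian and every partition. Powers of Gaussian states were used in
Ref.~\cite{Yang}, in the limit $s\uparrow1$, as a step towards exact rigidity.
Here the threshold power is the quantity that governs stability. We now give
quantitative forms of the three applications in Ref.~\cite{SvL}.

\subsection{Entanglement-breaking weight near a Gaussian channel}

For a channel $\Psi$, let $\lambda_{\rm EB}(\Psi)$ be the supremum of the
numbers $p$ for which $\Psi=p\Psi_1+(1-p)\Psi_2$, where $\Psi_1$ is an
entanglement-breaking channel and $\Psi_2$ is any channel. The thermal
attenuator with parameters $(\eta,q)$ mixes its input with $\tau(q)$ on a beam
splitter of transmissivity $\eta$. It is entanglement breaking exactly when
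$q\geqslant\eta$ \cite{Holevo}.

\begin{proposition}\label{prop:channel}
Let $\Phi$ be a Gaussian channel that is not entanglement breaking. There are
$C,\theta>0$ such that
$\lambda_{\rm EB}(\Psi)\leqslant C\|\Psi-\Phi\|_\diamond^\theta$ for all
channels $\Psi$. If $\Phi$ is a thermal attenuator with $0<q<\eta<1$, then
\begin{equation}\label{eq:attenuator}
 \sup_{\|\Psi-\Phi\|_\diamond\leqslant\eps}\lambda_{\rm EB}(\Psi)
 =\eps^{\,1-\log\eta/\log q+o(1)}.
\end{equation}
\end{proposition}

\begin{proof}
Feed each input mode with one half of a two-mode squeezed vacuum of local
variance $a>1/2$. Let $J_a(\Psi)$ be the resulting state of the reference and
the output. The Gaussian state $J_a(\Phi)$ is entangled, because a channel with
a separable output on this probe is entanglement breaking
\cite[proof of Proposition~1]{SvL}. Moreover,
\begin{equation}
 \lambda_{\rm EB}(\Psi)\leqslant\lambda(J_a(\Psi)),\qquad
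 \|J_a(\Psi)-J_a(\Phi)\|_1\leqslant\|\Psi-\Phi\|_\diamond.
\end{equation}
Theorem~\ref{thm:main} gives the first claim for every
$0<\theta<1-s_*(J_a(\Phi))$.

For the attenuator, $J_a(\Phi)$ is a two-mode squeezed thermal state. Let
$\nu$, $\nu_1$, $\nu_2$ be the quadrature variances of $\tau(q)$, $\tau(q_1)$,
$\tau(q_2)$. The output variance is $b=\eta a+(1-\eta)\nu$, and the correlation
$d$ satisfies $d^2=\eta(a^2-1/4)$. Thus
\begin{equation}
 \tanh2z=\frac{2d}{a+b},\qquad
 \nu_1-\nu_2=(1-\eta)(a-\nu),\qquad
 \nu_1\nu_2=(1-\eta)\nu a+\frac\eta4.
\end{equation}
As $a\to\infty$, these relations give $\tanh^2z\to\eta$, $\nu_1\to\infty$ and
$\nu_2\to\nu$. Hence $q_1q_2\to q$, and Eq.~\eqref{eq:tms} shows that
$s_*(J_a(\Phi))\to s:=\log\eta/\log q$. This proves the upper bound in
Eq.~\eqref{eq:attenuator}.

For the lower bound, note that $\tau(q)^s$ is proportional to $\tau(\eta)$.
Replace the environment $\tau(q)$ by the state
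$\tilde\rho_v\succcurlyeq v\tau(\eta)$ of Lemma~\ref{lem:raise}. The new channel
is within diamond distance $v^\alpha$ of $\Phi$, where $\alpha<1/(1-s)$ is
arbitrary. It contains the entanglement-breaking attenuator $(\eta,\eta)$ with
weight $v$.
\end{proof}

\subsection{Error of preparing an entangled Gaussian state}

Let the parties share $N$ copies of a resource state $\rho_0$. A
\emph{protocol} is a completely positive, trace-nonincreasing map $\mathcal E$
that sends separable operators to separable operators and succeeds with
probability $\Tr\mathcal E(\rho_0^{\otimes N})>0$. This includes every branch of
a procedure that uses local operations and classical communication (LOCC). The
\emph{error} $\eps_N$ is the trace-norm distance between the normalized output
and a fixed entangled Gaussian target $\rho_G$.

\begin{proposition}\label{prop:prep}
Suppose that $\rho_0\succcurlyeq p\sigma_0$, where $\sigma_0$ is a separable
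state and $0<p<1$. For every $\alpha>1/(1-s_*)$ there is $c>0$, depending only
on $\alpha$ and the target, with the following properties.
\begin{enumerate}
\item[(a)] Every trace-preserving protocol has $\eps_N\geqslant c\,p^{\alpha N}$.
\item[(b)] If also $\rho_0\preccurlyeq M\sigma_0$, every protocol has
$\eps_N\geqslant c\,(p/M)^{\alpha N}$, whatever its success probability.
\end{enumerate}
The exponent in (a) is optimal. For two parties, let $\rho_0$ be a Bell pair
that is replaced, with probability $p$, by a product of two orthogonal erasure
flags. The least error of deterministic LOCC preparation of $\rho_G$ is then
\begin{equation}\label{eq:erasure}
 p^{\,N/(1-s_*)+o(N)}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\rho_0^{\otimes N}\succcurlyeq p^N\sigma_0^{\otimes N}$, the normalized
output dominates the separable operator
\begin{equation}
 T=\frac{p^N\,\mathcal E(\sigma_0^{\otimes N})}
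        {\Tr\mathcal E(\rho_0^{\otimes N})}.
\end{equation}
Its trace is $p^N$ in case (a) and at least $(p/M)^N$ in case (b). Apply
Theorem~\ref{thm:main}(i) with $\theta=1/\alpha$.

It remains to attain Eq.~\eqref{eq:erasure}. Put $m=\lfloor\sqrt N\rfloor$, and
let $v$ be the probability that fewer than $m$ pairs survive. Then
$p^N\leqslant v\leqslant N^mp^{N-m}$, so $v=p^{N+o(N)}$. Suppose first that
$s_*>0$. Lemma~\ref{lem:raise} with $s=s_*$ gives
\begin{equation}
 \tilde\rho_v=v\sigma+(1-v)\rho',\qquad\rho'\preccurlyeq C\sigma,
\end{equation}
where $\sigma$ is separable and Gaussian, $\rho'$ is a state, and $C$ does not
depend on $N$. If fewer than $m$ pairs survive, the parties prepare $\sigma$,
which LOCC can do to any accuracy. Otherwise the first party prepares $\rho'$,
truncates each mode of the second party to $\lfloor2^{m/n}\rfloor$ Fock levels,
and teleports these modes with $m$ Bell pairs.

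The photon number of a Gaussian state has an exponential tail; see the proof of
Lemma~\ref{lem:weyl}(d) in Appendix~\ref{app:technical}. The truncation error is
therefore $O(\exp(-c'2^{m/n}))$ for some $c'>0$, which is smaller than any
exponential in $N$. The total error is $O(v^{\alpha'})$ for every
$\alpha'<1/(1-s_*)$. If $s_*=0$, use $\rho'=\rho_G$ and any separable $\sigma$;
the error is then $O(v)$.
\end{proof}

The use of a surviving free component in (a) follows Fang and Liu \cite{FL} and
Regula and Takagi \cite{RT}. The two-sided order bound in (b) is the one behind
Regula's projective robustness \cite{Regula}. For pure targets those works give
an error proportional to the surviving weight, in agreement with $s_*=0$.
Equation~\eqref{eq:erasure} shows that a mixed target with $s_*>0$ can be
prepared with an error exponentially smaller than the probability of losing all
the entanglement.

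\subsection{Approximately Gaussian marginals}

Let $G$ be a connected graph whose vertices are the modes. To each edge $e$
assign an entangled two-mode Gaussian state $\rho_{G,e}$, with threshold $s_e$.
Write $\rho_e$ for the marginal of a global state $\rho$ on that edge.

\begin{proposition}\label{prop:marginals}
For every $0<\theta<1-\max_es_e$ there is a constant $C$ such that every state
$\rho$ and every biseparable positive operator $T\preccurlyeq\rho$ satisfy
\begin{equation}
 \Tr T\leqslant C\max_e\|\rho_e-\rho_{G,e}\|_1^\theta.
\end{equation}
\end{proposition}

\begin{proof}
Write $T=\sum_\pi T_\pi$, a finite sum in which $T_\pi$ is separable across the
bipartition $\pi$ \cite[Appendix~D]{SvL}. Each $\pi$ is crossed by an edge $e$.
The reduction of $T_\pi$ to that edge is separable, is dominated by $\rho_e$,
and has trace $\Tr T_\pi$. Apply Theorem~\ref{thm:main}(i) and sum over $\pi$.
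\end{proof}

Proposition~4 of Ref.~\cite{SvL} excludes $T=\rho$ for small errors.
Proposition~\ref{prop:marginals} shows that the weight of every biseparable
component tends to zero at a power rate.

\section{Energy tails of separable states}\label{sec:tails}

We now prove Theorem~\ref{thm:tail}. A displacement is a product unitary, so we
may assume that the operators $b_l$ are linear in $r$. All Gibbs states are then
centered. Let $g$ be the ground state of $H$, let $\hat N=\sum_la_l^\dagger a_l$,
and put $\cD=\bigcap_{a>0}\Dom e^{aH}$.

The Weyl operators $W(u)=e^{iu^Tr}$ are unitary for real $u$. On $\ell$ modes
they act irreducibly, and every unit vector $e$ satisfies \cite{Folland}
\begin{equation}\label{eq:resolution}
 \int_{\R^{2\ell}}W(u)\proj eW(u)^\dagger\,\frac{du}{(2\pi)^\ell}=\id.
\end{equation}
We also need them for complex $u$. The following elementary facts are verified
in Appendix~\ref{app:technical}.

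\begin{lemma}\label{lem:weyl}
The operators $W(u)$, $u\in\C^{2n}$, map $\cD$ into itself and have the
following properties.
\begin{enumerate}
\item[(a)] On $\cD$, one has $W(u)W(v)=e^{-iu^T\Omega v}W(v)W(u)$. For each
real $a$ there is a complex matrix $L_a$ with $e^{aH}W(u)e^{-aH}=W(L_au)$.
\item[(b)] For real $a<a'$ there is $C$ with
$\|e^{aH}W(u)e^{-a'H}\|\leqslant Ce^{C|u|^2}$ for all $u$.
\item[(c)] There is $c_0>0$ with $\|e^{-H}W(\xi)g\|\leqslant e^{-c_0|\xi|^2}$
for all real $\xi$.
\item[(d)] There is $\kappa>0$ such that $e^{\kappa\hat N}e^{-H}$ is bounded.
\end{enumerate}
\end{lemma}

Our limiting argument will produce a vector with finite local ranks. The next
lemma converts it into a product vector. A related finite-rank exclusion, for a
particular family of subspaces, appears in Ref.~\cite[Lemma~J.2]{BP}.

\begin{lemma}\label{lem:product}
Let $\rho$ be a centered Gaussian state. If $\Ran\rho^{1/2}$ contains a nonzero
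vector with finite local ranks, then it contains a nonzero product vector.
\end{lemma}

\begin{proof}
Let $\chi=\rho^{1/2}y$ be such a vector, with local ranks $R_1,\ldots,R_k$. Fix
a block $j$ with $d=R_j>1$. We construct a nonzero $\chi'\in\Ran\rho^{1/2}$ whose
local rank is one at $j$ and at most $R_i^d$ at each other block $i$. Ranks equal
to one are preserved, so at most $k$ repetitions prove the lemma.

Write $\chi=\sum_{i=1}^de_i\otimes f_i$, with orthonormal $e_i\in\cH_j$ and
linearly independent $f_i$. Take $d$ copies of the system, and let $\mathcal A$
be the projection that antisymmetrizes the $d$ copies of block $j$. Then
\begin{equation}
 \mathcal A\chi^{\otimes d}=\mathcal A(e_1\otimes\cdots\otimes e_d)\otimes
 \sum_{\pi\in S_d}\operatorname{sgn}(\pi)\,
 f_{\pi(1)}\otimes\cdots\otimes f_{\pi(d)}.
\end{equation}
This vector is nonzero. With the copies grouped by block, its local rank is one
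at $j$ and at most $R_i^d$ at $i$.

Choose a real orthogonal $d\times d$ matrix $O$ with first row
$d^{-1/2}(1,\ldots,1)$. Let $V$ be the beam-splitter unitary that applies $O$ to
the $d$ copies of every mode. It is a product across the blocks. It commutes
with $\rho^{\otimes d}$, because it preserves the zero mean and the covariance
of that state. For every permutation matrix $\Pi$, the matrix $O\Pi O^T$ has the
form $1\oplus O'$. Consequently
$V\mathcal AV^\dagger=\id\otimes\mathcal A'$, where the identity acts on the
whole first copy.

Product vectors span a dense subspace. We can therefore choose a vector $f$ on
copies $2,\ldots,d$, which is a product across the blocks, such that
\begin{equation}
 \chi'=(\id\otimes\bra f)\,V\mathcal A\chi^{\otimes d}\ne0.
\end{equation}
The map $(\id\otimes\bra f)V$ is a tensor product of maps on the blocks, so it
does not increase local ranks. Finally, with
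$f'=(\rho^{1/2})^{\otimes(d-1)}\mathcal A'f$,
\begin{equation}
 \chi'=(\id\otimes\bra f\mathcal A')\,(\rho^{1/2})^{\otimes d}\,Vy^{\otimes d}
 =\rho^{1/2}(\id\otimes\bra{f'})\,Vy^{\otimes d}\in\Ran\rho^{1/2}.\qedhere
\end{equation}
\end{proof}

Theorem~\ref{thm:tail} rests on the following proposition. Its hypothesis
concerns a single energy for each vector, while its conclusion concerns one
vector at all energies.

\begin{proposition}\label{prop:limit}
Let $\beta>0$ and $R\geqslant1$. Suppose that, for a sequence of energies
$E\to\infty$, there are unit vectors $\phi_E$ with local ranks at most $R$ and
\begin{equation}\label{eq:hyp}
 \|Q_E\phi_E\|^2\leqslant e^{-\beta E}.
\end{equation}
Then, for every $0<s<\beta$, the range of $e^{-sH/2}$ contains a nonzero vector
with finite local ranks.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
We derive the theorem from Proposition~\ref{prop:limit}. Denote the infimum in
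the theorem by $\pi(E)$. If $0<\beta<\beta'<\beta_c$, then $\rho_{\beta'}$ is
separable, and Markov's inequality gives
\begin{equation}
 \pi(E)\leqslant\Tr(\rho_{\beta'}Q_E)
 \leqslant\frac{Z(\beta'-\beta)}{Z(\beta')}\,e^{-\beta E}.
\end{equation}
The lower limit of $-E^{-1}\log\pi(E)$ is therefore at least $\beta_c$.

Suppose that the upper limit exceeds some $\beta>\beta_c$. Then
$\pi(E)<e^{-\beta E}$ along a sequence $E\to\infty$. Since $Q_E$ is bounded,
$\pi(E)$ is also the infimum over pure states with local ranks at most $R$. Thus
Eq.~\eqref{eq:hyp} can be satisfied. Choose $s$ with $\beta_c<s<\beta$.
Proposition~\ref{prop:limit} and Lemma~\ref{lem:product} give a nonzero product
vector $\chi=\rho_s^{1/2}y$. It satisfies
$\proj\chi\preccurlyeq\|y\|^2\rho_s$, so $\rho_s$ is separable by Theorem~A.
This contradicts $s>\beta_c$.
\end{proof}

We prove Proposition~\ref{prop:limit} in three steps. We first show that the
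local displacements of the truncated vector $P_E\phi_E$ stay exponentially close
to a subspace of small dimension. We then apply a filter that makes the
truncated vectors converge and keeps this property. Finally, we show that the
property forces the limit to have finite local ranks.

Fix $t$ with $s<t<\beta$. Below, $E$ is a sufficiently large member of the given
sequence. Constants may depend on $H,\cI,R,\beta,s,t$, but not on $E$ or
$\phi_E$. We regard $\R^{2n_j}$ as the set of real phase-space vectors supported
on the block $I_j$. For such $u$, the operator $W(u)$ acts only on $\cH_j$.

\begin{lemma}\label{lem:orbit}
There are constants $C,c,\delta_0,K>0$ and subspaces $V_{j,E}\subset\cD$ with
$\dim V_{j,E}\leqslant KE^{n_j}$ such that
\begin{equation}
 \inf_{y\in V_{j,E}}\bigl\|e^{tH/2}\bigl(W(u)P_E\phi_E-y\bigr)\bigr\|
 \leqslant Ce^{-cE}
\end{equation}
for every $j$ and every $u\in\R^{2n_j}$ with $|u|^2\leqslant\delta_0E$.
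\end{lemma}

\begin{proof}
Choose $\nu>0$ with $t(1+\nu)<\beta$, and put $E'=(1+\nu)E$. Let $\Pi_j$ project
onto the states of block $j$ with at most $K_0E$ photons, where $K_0$ is chosen
below. By the rank assumption, $\phi=\phi_E$ lies in $\cH_j\otimes F_j$ for a
subspace $F_j$ of the other blocks with $\dim F_j\leqslant R$. So does $W\phi$,
where $W=W(u)$. Define
\begin{equation}
 V_{j,E}=P_{E'}(\Ran\Pi_j\otimes F_j),\qquad y=P_{E'}\Pi_jW\phi\in V_{j,E}.
\end{equation}
This space has dimension at most $R(K_0E+1)^{n_j}$. We have the identity
\begin{equation}
 WP_E\phi-y=Q_{E'}WP_E\phi-P_{E'}WQ_E\phi+P_{E'}(\id-\Pi_j)W\phi,
\end{equation}
and we estimate its three terms in turn.

Choose $a>t/2$ with $a\nu\geqslant\beta/2+3$. Let $C_a$ be the constant of
Lemma~\ref{lem:weyl}(b) for the pair $(a,a+1)$, and set $\delta_0=1/C_a$. Then
\begin{equation}
\begin{split}
 \|e^{tH/2}Q_{E'}WP_E\phi\|
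 &\leqslant e^{(t/2-a)E'}\,\|e^{aH}We^{-(a+1)H}\|\,e^{(a+1)E}\\
 &\leqslant C_a\exp\bigl[\bigl(\tfrac12t(1+\nu)+2-a\nu\bigr)E\bigr]
 \leqslant C_ae^{-E}.
\end{split}
\end{equation}
For the second term, Eq.~\eqref{eq:hyp} and the unitarity of $W$ give
\begin{equation}
 \|e^{tH/2}P_{E'}WQ_E\phi\|\leqslant e^{-[\beta-t(1+\nu)]E/2}.
\end{equation}
For the third term, Lemma~\ref{lem:weyl}(d) gives
\begin{equation}
 \|(\id-\Pi_j)P_{E'}\|\leqslant
 \|(\id-\Pi_j)e^{-\kappa\hat N}\|\,\|e^{\kappa\hat N}e^{-H}\|\,\|e^HP_{E'}\|
 \leqslant Ce^{E'-\kappa K_0E}.
\end{equation}
Taking the adjoint, and choosing $K_0$ large enough, we obtain
$\|e^{tH/2}P_{E'}(\id-\Pi_j)\|\leqslant Ce^{-E}$.
\end{proof}

The vectors $e^{tH/2}P_E\phi_E$ may drift to infinity in phase space. In the
second step we move them back to the origin and undo the weight $e^{tH/2}$. The
combined operation is a Weyl operator with complex argument, so it commutes with
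local displacements up to a scalar.

\begin{lemma}\label{lem:filter}
There are a constant $\delta>0$, a nonzero vector $\chi\in\Ran e^{-sH/2}$, and
subspaces $S_{j,E}$ with $\dim S_{j,E}\leqslant KE^{n_j}$ such that, along a
subsequence and for every $j$,
\begin{equation}\label{eq:close}
 \sup_{u\in\R^{2n_j},\ |u|^2\leqslant\delta E}
 \dist\bigl(W(u)\chi,S_{j,E}\bigr)\longrightarrow0.
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi=e^{tH/2}P_E\phi_E$. Then $\psi=P_E\psi$, and
$\|\psi\|\geqslant\|P_E\phi_E\|\geqslant1/2$. Consider the continuous function
$h(\xi)=|\langle g|W(\xi)\psi\rangle|$ on $\R^{2n}$.
Equation~\eqref{eq:resolution} and Lemma~\ref{lem:weyl}(c) give
\begin{equation}
 \int h(\xi)^2\,d\xi=(2\pi)^n\|\psi\|^2,\qquad
 h(\xi)\leqslant\|\psi\|\,\|P_EW(-\xi)g\|\leqslant\|\psi\|\,e^{E-c_0|\xi|^2}.
\end{equation}
Outside the ball $|\xi|^2\leqslant3E/c_0$, the last bound is at most
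$\|\psi\|e^{-E-c_0|\xi|^2/3}$. At least half of the integral therefore comes
from this ball, whose volume is $O(E^n)$. It follows that the global maximum
$m_E$ of $h$ is attained at a point $\xi_E$ with
\begin{equation}\label{eq:peak}
 |\xi_E|^2\leqslant3E/c_0,\qquad m_E\geqslant c_1E^{-n/2},
\end{equation}
for a constant $c_1>0$. Define
\begin{equation}
 A_E=e^{-tH/2}W(\xi_E)e^{tH/2},\qquad
 \chi_E=m_E^{-1}A_EP_E\phi_E=m_E^{-1}e^{-tH/2}W(\xi_E)\psi.
\end{equation}
Since $Hg=0$, we have $|\langle g|\chi_E\rangle|=1$.

The Gibbs state $\rho_{t-s}$ is a probability mixture of the coherent states
$W(v)g$ with real $v$. Each of them has overlap $h(\xi_E-v)\leqslant m_E$ with
$W(\xi_E)\psi$. Hence
\begin{equation}
 \|e^{sH/2}\chi_E\|^2
 =m_E^{-2}\,\langle W(\xi_E)\psi|e^{-(t-s)H}|W(\xi_E)\psi\rangle
 \leqslant Z(t-s).
\end{equation}
Pass to a subsequence along which $e^{sH/2}\chi_E$ converges weakly. The
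operator $e^{-sH/2}$ is compact, so $\chi_E$ converges in norm to a vector
$\chi\in\Ran e^{-sH/2}$. It is nonzero because $|\langle g|\chi\rangle|=1$.

By Lemma~\ref{lem:weyl}(a), $A_E=W(\zeta_E)$ on $\cD$, with
$\zeta_E=L_{-t/2}\xi_E$. Equation~\eqref{eq:peak} gives
$|\zeta_E|\leqslant C_1\sqrt E$ for a constant $C_1$. The commutation relation
yields
\begin{equation}
 W(u)\chi_E=m_E^{-1}e^{-iu^T\Omega\zeta_E}A_E\,W(u)P_E\phi_E.
\end{equation}
Also, $\|A_Ey\|\leqslant\|e^{tH/2}y\|$ for all $y\in\cD$, because $\xi_E$ is
real. Put $S_{j,E}=A_EV_{j,E}$. For $u\in\R^{2n_j}$ with
$|u|^2\leqslant\delta E$ and $\delta\leqslant\delta_0$, Lemma~\ref{lem:orbit}
now gives
\begin{equation}
 \dist\bigl(W(u)\chi_E,S_{j,E}\bigr)
 \leqslant c_1^{-1}C\,E^{n/2}\,e^{(C_1\sqrt\delta-c)E}.
\end{equation}
Choose $\delta$ so that $C_1\sqrt\delta<c$. The right-hand side then tends to
zero. Replacing $\chi_E$ by $\chi$ changes the distance by at most
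$\|\chi_E-\chi\|$, uniformly in $u$.
\end{proof}

The third step compares a dimension with a phase-space volume. It adapts the
trace argument from the density theorems of Landau \cite{Landau} and of
Ramanathan and Steger \cite{RS}.

\begin{lemma}\label{lem:density}
Let $\chi\in\mathcal K\otimes\mathcal K'$, where $\mathcal K$ is the Hilbert
space of $\ell$ modes. Let $B_m\subset\R^{2\ell}$ be centered balls whose radii
tend to infinity, and put $\mu_m=\vol(B_m)/(2\pi)^\ell$. Suppose that there are
subspaces $S_m$ with $\dim S_m\leqslant D\mu_m$ and
\begin{equation}
 \sup_{u\in B_m}\dist\bigl((W(u)\otimes\id)\chi,S_m\bigr)\longrightarrow0.
\end{equation}
Then $\chi$ has Schmidt rank at most $D$.
\end{lemma}

\begin{proof}
Let $\Pi_m$ be the orthogonal projection onto $S_m$, and define
\begin{equation}
 \|y\|_*^2=\limsup_{m\to\infty}\frac1{\vol(B_m)}
 \int_{B_m}\|(\id-\Pi_m)(W(u)\otimes\id)y\|^2\,du.
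\end{equation}
Then $\|\cdot\|_*$ is a seminorm with $\|y\|_*\leqslant\|y\|$. Its null space
$\mathcal N$ is a closed subspace containing $\chi$.

For fixed $u_0$, the product $W(u)W(u_0)$ equals $W(u+u_0)$ up to a phase, and
the set $(B_m+u_0)\setminus B_m$ has volume $o(\vol(B_m))$. Thus $\mathcal N$ is
invariant under every $W(u_0)\otimes\id$. Its orthogonal projection commutes
with all these operators. Irreducibility gives $\mathcal N=\mathcal K\otimes F$
for a closed subspace $F\subset\mathcal K'$.

Take a unit vector $e\in\mathcal K$ and orthonormal vectors
$f_1,\ldots,f_d\in F$. Each $e\otimes f_i$ lies in $\mathcal N$. Using
Eq.~\eqref{eq:resolution}, we obtain
\begin{equation}
\begin{split}
 d\mu_m(1-o(1))
 &=\sum_{i=1}^d\int_{B_m}\|\Pi_m(W(u)e\otimes f_i)\|^2\,\frac{du}{(2\pi)^\ell}\\
 &\leqslant\Tr\Bigl[\Pi_m\Bigl(\id\otimes\sum_{i=1}^d\proj{f_i}\Bigr)\Bigr]
 \leqslant D\mu_m.
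\end{split}
\end{equation}
Hence $\dim F\leqslant D$, and $\chi\in\mathcal K\otimes F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Let $\chi$ be the vector from Lemma~\ref{lem:filter}, and fix a block $j$. The
ball of radius $\sqrt{\delta E}$ in $\R^{2n_j}$ has volume
$(\pi\delta E)^{n_j}/n_j!$. This grows with the same power of $E$ as the bound
$\dim S_{j,E}\leqslant KE^{n_j}$. By Eq.~\eqref{eq:close},
Lemma~\ref{lem:density} applies with $\mathcal K=\cH_j$ and
$D=K\,n_j!\,(2/\delta)^{n_j}$. Every local rank of $\chi$ is therefore finite.
\end{proof}

\appendix

\section{Technical results}\label{app:technical}

\begin{proof}[Proof of Lemma~\ref{lem:weyl}]
Write $iu^Tr=\alpha\cdot b^\dagger+\alpha'\cdot b$, where
$\alpha,\alpha'\in\C^n$ depend linearly on $u$ and the dot product is bilinear.
The map $u\mapsto(\alpha,\alpha')$ is invertible. Set
\begin{equation}\label{eq:ordered}
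 W(u)=e^{\alpha\cdot\alpha'/2}\,e^{\alpha\cdot b^\dagger}e^{\alpha'\cdot b}.
\end{equation}
For real $u$ one has $\alpha'=-\bar\alpha$, and this is the usual unitary. In
the Bargmann representation of the modes $b_l$,
\begin{equation}
 (W(u)f)(z)=e^{\alpha\cdot\alpha'/2+\alpha\cdot z}f(z+\alpha'),\qquad
 (e^{aH}f)(z)=f(e^{a\omega_1}z_1,\ldots,e^{a\omega_n}z_n).
\end{equation}
Substitution verifies (a) as identities between entire functions. The matrix
$L_a$ multiplies $\alpha_l$ by $e^{a\omega_l}$ and $\alpha'_l$ by
$e^{-a\omega_l}$.

For (b), put $\epsilon=(a'-a)/2$ and $u'=L_{(a+a')/2}u$. Then
\begin{equation}\label{eq:sandwich}
 e^{aH}W(u)e^{-a'H}=e^{-\epsilon H}W(u')e^{-\epsilon H}.
\end{equation}
For one mode and $x>0$,
\begin{equation}
 \|b^me^{-xb^\dagger b}\|^2\leqslant\sup_{\ell\geqslant0}\ell^me^{-2x\ell}
 \leqslant\frac{m!}{(2x)^m}.
\end{equation}
Summing the exponential series and applying the Cauchy--Schwarz inequality, we
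get, for $\alpha\in\C$,
\begin{equation}
 \|e^{\alpha b}e^{-xb^\dagger b}\|
 \leqslant\sum_{m\geqslant0}\frac{|\alpha|^m}{\sqrt{(2x)^m\,m!}}
 \leqslant\sqrt2\,e^{|\alpha|^2/(2x)}.
\end{equation}
The adjoint obeys the same bound. Insert Eq.~\eqref{eq:ordered} into
Eq.~\eqref{eq:sandwich} and apply these bounds mode by mode, with
$x=\epsilon\omega_l$. This proves (b), and (b) implies $W(u)\cD\subset\cD$.

For (c), the vector $W(\xi)g$ is a coherent state of the modes $b_l$ with
amplitude $\alpha$, and $|\alpha|$ is comparable to $|\xi|$. Its Poisson
statistics give
\begin{equation}
 \|e^{-H}W(\xi)g\|^2=\exp\Bigl[-\sum_l(1-e^{-2\omega_l})|\alpha_l|^2\Bigr].
\end{equation}

For (d), let $\ket z$ denote the coherent states of the original modes $a_l$.
For $0<x<1$,
\begin{equation}
 \int_{\C^n}e^{x|z|^2}\proj z\,\frac{d^{2n}z}{\pi^n}=(1-x)^{-\hat N-n}.
\end{equation}
The Husimi function of any Gaussian state $\rho$ is a nondegenerate Gaussian.
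Taking $x$ small therefore shows that $\Tr(\rho e^{2\kappa\hat N})<\infty$ for
some $\kappa>0$. For $\rho=e^{-2H}/Z(2)$, this says that
$e^{\kappa\hat N}e^{-H}$ is a Hilbert--Schmidt operator.
\end{proof}

\end{document}
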